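\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sO}{{\mathscr O}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tR}{\widetilde{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ev}{ev}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\title{A Schur--Weyl type duality for twisted weak modules\\
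and reductive automorphism groups of a vertex algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a reductive group $G$ act faithfully and rationally on a simple vertex algebra $V$ of countable dimension, and let $M$ be an irreducible $g$-twisted weak $V$-module, where $g\in G$ is semisimple of any order.
We prove that a Schur--Weyl type duality between $V^G$ and the stabilizer of $M$ holds if and only if $M$ is completely reducible over $V^G$ with at least one finite multiplicity.
This is always the case when the orbit of $M$ under the centralizer of $g$ is countable, which extends a theorem of Tanabe from finite groups to reductive groups.
If $G$ fixes a conformal vector and $M$ has a non-zero finite dimensional weight space, then the duality holds exactly when the trace function of that weight space has a closed $G$-orbit.
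Otherwise $M$ has no irreducible $V^G$-submodule at all.
\end{abstract}

\section{Introduction}
Let $V$ be a simple vertex algebra, $G$ a group of automorphisms of $V$, and $V^G$ the subalgebra of $G$-invariants.
For $g\in G$, a $g$-twisted $V$-module restricts to a $V^G$-module.
A Schur--Weyl type duality describes this restriction by projective representations of the stabilizer of the module.
For finite groups acting on vertex operator algebras, such dualities were proved in \cite{DM,DY,MT}.
Weak modules, which carry no grading, were treated in \cite{ALPY1,ALPY2}, and by Dong, Ren and Yang \cite{DRY1} for central $g$.
Tanabe \cite[Theorem 1.1]{T2} then obtained the duality for every finite $G$ and every finite $G$-stable set of irreducible weak $(V,T)$-modules, a class which contains the $g$-twisted weak modules for all $g\in G$.

Less is known for infinite groups.
Dong, Li and Mason \cite{DLM} proved the duality on $V$ itself for a compact Lie group acting on a vertex operator algebra; see also \cite{KR,Mc}.
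In \cite{DRY2} this was extended to an irreducible untwisted module on which the whole group, or a Hopf algebra, is assumed to act compatibly, locally finitely and semisimply.
These results do not apply to a module with an infinite orbit.
In particular, they do not apply to a $g$-twisted module when the conjugacy class of $g$ is infinite.
Moreover, the duality can fail.
Adamovi\'c and Pedi\'c Tomi\'c \cite{AP} found irreducible Whittaker modules for the Weyl vertex algebra which are reducible and indecomposable over the $\C^\times$-invariants.

In this paper we determine when the duality holds for a reductive group.
{\it Throughout, $V$ is a simple vertex algebra of countable dimension over $\C$, and $G$ is a reductive algebraic group, not necessarily connected, acting faithfully and rationally on $V$ by automorphisms.}
This includes finite groups and, by complexification, compact Lie groups acting continuously on vertex operator algebras.
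We work with {\it weak $(V,\C)$-modules} (Definition \ref{def:module}), which are Tanabe's weak $(V,T)$-modules with complex exponents allowed.
They include the $g$-twisted weak modules for all semisimple $g\in G$.

Let $M$ be an irreducible weak $(V,\C)$-module.
For $\sigma\in G$, the conjugate $M\cdot\sigma$ is the space $M$ with vertex operators $Y_M(\sigma a,x)$.
We set
\begin{align*}
G_M&=\{\sigma\in G\mid M\cdot\sigma\cong M\},\\
\widehat G_M&=\{(\sigma,\phi)\in G\times GL(M)\mid \phi Y_M(a,x)=Y_M(\sigma a,x)\phi\text{ for all }a\in V\}.
\end{align*}
Then $\widehat G_M$ is a central extension of $G_M$ by $\C^\times$.
If $G_M$ is a closed reductive subgroup of $G$, then $\widehat G_M$ is reductive and acts rationally on $M$ (Lemma \ref{lem:rational}). Hence
\begin{align}\label{eq:dec}
M=\bigoplus_{\lambda\in\Lambda_M}W_\lambda\otimes_{\C}M_\lambda,\qquad
M_\lambda=\Hom_{\widehat G_M}(W_\lambda,M).
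\end{align}
Here $W_\lambda$ runs over {\it all} irreducible rational $\widehat G_M$-modules on which each $c\in\C^\times$ acts as $c$.
We say that {\it the duality holds for $(G,M)$} if $G_M$ is closed and reductive and the $M_\lambda$ are non-zero, irreducible and pairwise non-isomorphic weak $(V^G,\C)$-modules.
If $M$ is twisted by an element of $G$, the $M_\lambda$ are weak $V^G$-modules in the usual sense.
The main result is the following.

\begin{theorem}\label{thm:main}
For an irreducible weak $(V,\C)$-module $M$, the following are equivalent.
\begin{enumerate}
\item The duality holds for $(G,M)$.
\item $M$ is completely reducible over $V^G$, and at least one of its irreducible constituents has finite multiplicity.
\item There is a closed reductive subgroup $H$ of $G$ with $H\subset G_M$ such that $V^G$ and $V^H$ have the same submodules in $M^{\oplus k}$ for every $k\geq1$.
\end{enumerate}
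In this case $H=G_M$. Moreover, an irreducible weak $(V,\C)$-module which contains a $V^G$-submodule isomorphic to some $M_\lambda$ is isomorphic to a conjugate of $M$.
\end{theorem}

Condition (2) does not mention the stabilizer, whose reductivity is part of the conclusion.
The next theorem establishes the duality with no assumption on the restriction to $V^G$.
We write $C_G(g)$ for the centralizer of $g$, and ``countable'' includes finite.

\begin{theorem}\label{thm:twisted}
Let $g\in G$ be semisimple.
\begin{enumerate}
\item In every $g$-twisted weak $V$-module, $V^G$ and $V^{C_G(g)}$ have the same submodules.
\item Let $M$ be an irreducible weak $(V,\C)$-module. The duality holds for $(G,M)$ if the $G$-orbit of the isomorphism class of $M$ is countable, or if $M$ is $g$-twisted and its $C_G(g)$-orbit is countable.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:set}
Let $\sS$ be a $G$-stable set of inequivalent irreducible weak $(V,\C)$-modules.
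Assume either that $\sS$ is countable, or that $\sS$ consists of modules twisted by semisimple elements of $G$, with countably many for each element.
Let $M^j$ $(j\in J)$ represent the $G$-orbits in $\sS$. Then, over $V^G$,
\begin{align*}
\bigoplus_{M\in\sS}M\cong\bigoplus_{j\in J,\ \lambda\in\Lambda_{M^j}}W^j_\lambda\otimes_{\C}M^j_\lambda,
\qquad W^j_\lambda=\bigoplus_{G_{M^j}\backslash G}W_\lambda .
\end{align*}
Every $M^j_\lambda$ is non-zero and irreducible, and $M^{j_1}_{\lambda_1}\cong M^{j_2}_{\lambda_2}$ only if $(j_1,\lambda_1)=(j_2,\lambda_2)$.
\end{corollary}

For finite $G$ and $\sS$, the $W^j_\lambda$ are the irreducible modules of the algebra $\mathscr A_\alpha(G,\sS)$ of \cite{DY}, and we recover \cite[Theorem 1.1 and Corollary 1.2]{T2}.

One finite dimensional weight space is enough to make the criterion geometric.
For a rational $G$-module $K$ and $\chi\in K^*$, we say that {\it $G\chi$ is closed} if the orbit of $\chi|_U$ is Zariski closed in $U^*$ for all sufficiently large finite dimensional $G$-submodules $U$ of $K$.

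\begin{theorem}\label{thm:closed}
Assume that $G$ fixes a conformal vector $\omega$ of $V$ and that $V$ is $\Z$-graded by $L(0)=\omega_1$.
Let $g\in G$ be semisimple, and let $M$ be an irreducible $g$-twisted weak $V$-module in which $L(0)$ has a non-zero finite dimensional eigenspace $X$.
Define $\chi\in V^*$ by $\chi(a)=\tr_X a_{\wt a-1}$ for homogeneous $a$.
The following are equivalent.
\begin{enumerate}
\item The duality holds for $(G,M)$.
\item $M$ has an irreducible $V^G$-submodule.
\item $G\chi$ is closed.
\end{enumerate}
\end{theorem}

Closed and non-closed orbits both occur for the Heisenberg vertex operator algebra (Example \ref{ex:heis}).
The finiteness assumptions in Theorem \ref{thm:main} (2) and Theorem \ref{thm:closed} cannot be removed (Example \ref{ex:verma}).

Let us outline the method.
The proofs in \cite{DRY1,T2} apply the density theorem to the direct sum of the conjugates of $M$ and then average over $G$.
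This does not work for an infinite orbit.
We assemble the conjugates instead into an algebraic family $\tM=\C[G]\otimes M$, whose $G$-stable submodules correspond to the $V^G$-submodules of $M$.
The duality then amounts to the statement that all submodules of $\tM^{\oplus k}$ are stable under the functions on $G/G_M$ (Lemma \ref{lem:control}).
We obtain such functions from the monodromy of a twisted module and from traces on a finite dimensional space (Lemma \ref{lem:trace}).
The second construction uses Razmyslov's observation that alternating polynomials absorb traces \cite{Ra}, and is in the spirit of Artin's work on closed orbits of representations \cite{Ar}.

Section \ref{sec:pre} contains the results we need on functions on $G$, weak $(V,\C)$-modules and equivariant modules.
In Section \ref{sec:proof} we study $\widehat G_M$, prove the theorems, and give examples.

\section{Preliminary}\label{sec:pre}
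For vertex algebras we refer to \cite{LL}.
We put $Da=a_{-2}\mathbf 1$. Simplicity of $V$ means that $V$ is irreducible under $D$ and the operators $a_n$ together.
Reductive subgroups are understood to be closed.
We use Matsushima's theorem \cite{Ma}: a closed subgroup $H$ of $G$ is reductive if and only if $G/H$ is affine.
We also use Schur's lemma in the following form: an irreducible module of countable dimension over a $\C$-algebra has only scalar endomorphisms.

\subsection{Functions on $G$}
Let $\sO=\C[G]$ be the coordinate ring of $G$.
For a vector space $K$, we view $s\in\sO\otimes K$ as a $K$-valued function on $G$. We write $\ev_h(s)=s(h)$ and let $G$ act by $(\sigma s)(h)=s(\sigma^{-1}h)$.
For a reductive subgroup $H$, let $\sO^H=\C[G/H]$ be the algebra of right $H$-invariant functions.
For a rational $H$-module $K$ we set
\begin{align*}
\Ind K=\{s\in\sO\otimes K\mid s(h\eta)=\eta^{-1}s(h)\text{ for all }h\in G,\ \eta\in H\}.
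\end{align*}
The first lemma is a standard form of imprimitivity (cf.\ \cite{CPS}).

\begin{lemma}\label{lem:imp}
The map $E\mapsto\ev_1(E)$ is a bijection from the $G$-stable $\sO^H$-submodules of $\Ind K$ to the $H$-submodules of $K$. Its inverse is $K'\mapsto\Ind K'$.
\end{lemma}
\begin{proof}
The space $K'=\ev_1(E)$ is $H$-stable and $E\subset\Ind K'$.
For $s\in E$, write $s(\sigma^{-1}h)=\sum_if_i(\sigma)s_i(h)$ with $f_i\in\sO$ and $s_i\in E$.
Taking $\sigma=h$ shows that the constant function $s(1)$ lies in $\sO E$. Hence $\sO E=\sO\otimes K'$.
The action $(\eta*s)(h)=\eta s(h\eta)$ of $H$ on this space has invariants $\Ind K'$, and its Reynolds operator maps $\sO E$ onto $\sO^HE=E$.
Thus $E=\Ind K'$.
Conversely, for any $H$-submodule $K'$, the restriction $\sO\otimes K'\to\C[H]\otimes K'$ is surjective on $H$-invariants. Hence $\ev_1(\Ind K')=K'$.
\end{proof}

For a rational $G$-module $K$ and $\chi\in K^*$, let $Z_\chi$ be the unital subalgebra of $\sO$ generated by the functions $h\mapsto\chi(h^{-1}v)$, $v\in K$.

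\begin{lemma}\label{lem:orbit}
The orbit $G\chi$ is closed if and only if $0$ and $Z_\chi$ are the only $G$-stable ideals of $Z_\chi$.
In this case the stabilizer $H$ of $\chi$ is reductive and $Z_\chi=\sO^H$.
\end{lemma}
\begin{proof}
For a finite dimensional submodule $U$, let $Y_U\subset U^*$ be the closure of the orbit of $\chi|_U$. Then $Z_\chi=\bigcup_U\C[Y_U]$.
Since $G$ is a Noetherian space, there is $U_0$ such that $\chi|_U$ has stabilizer $H$ for all $U\supset U_0$.
If $G\chi$ is closed, then $Y_U\cong G/H$ for large $U$. Hence $H$ is reductive and $Z_\chi=\sO^H$, which has no non-trivial $G$-stable ideal.

Conversely, suppose that $Z_\chi$ has no such ideal.
The ideal of the boundary of the orbit in $Y_{U_0}$ is non-zero and $G$-stable, so it generates the unit ideal of $\C[Y_U]$ for all large $U$.
For these $U$, restriction maps $Y_U$ into the orbit of $\chi|_{U_0}$.
Every orbit in $Y_U$ therefore has dimension at least $\dim G/H$, and $Y_U$ is a single orbit.
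\end{proof}

Let $R$ be a unital associative algebra on which $G$ acts rationally by automorphisms. Let $\rho:R\to\End X$ be an irreducible representation of finite dimension $n$, so that $\rho$ is surjective.
Put $\chi=\tr\circ\rho$.
The stabilizer $H$ of $\chi$ is also the stabilizer of $\ker\rho$.
For $r\in R$, define $\tilde r\in\sO\otimes\End X$ by $\tilde r(h)=\rho(h^{-1}r)$.
These elements form an algebra $\tR$, through which $R$ acts on $\sO\otimes X$.
We call a subspace of $\sO\otimes X$ {\it minimal} if it is minimal among the non-zero $G$-stable $R$-submodules.

\begin{lemma}\label{lem:trace}
The following are equivalent.
\begin{enumerate}
\item $\sO\otimes X$ has a minimal subspace.
\item $G\chi$ is closed.
\item $\sO\otimes X$ is a sum of minimal subspaces.
\end{enumerate}
In this case $H$ is reductive, and for every $f\in\sO^H$ there is $r\in R$ with $\tilde r=f\id_X$.
\end{lemma}
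\begin{proof}
The algebra $Z=Z_\chi$ is generated by the functions $\tr\tilde r$.
Put $d=n^2$ and consider the Capelli polynomial
\begin{align*}
c(x_1,\dots,x_d;y_0,\dots,y_d)=\sum_{\pi\in S_d}\mathrm{sgn}(\pi)\,y_0x_{\pi(1)}y_1\cdots x_{\pi(d)}y_d .
\end{align*}
The span $J$ of its values on $\tR$ is a $G$-stable two-sided ideal of $\tR$.
The polynomial $c$ does not vanish on $\End X$. Indeed, let $x_l=e_{i_lj_l}$ run over the matrix units and take $y_l=e_{j_li_{l+1}}$ with $j_0=i_{d+1}=1$; the value is $e_{11}$.
Hence $\ev_1(J)=\End X$.
Since $c$ is alternating in $d=\dim\End X$ variables and left multiplication by $t\in\End X$ has trace $n\tr t$, we have on $\End X$
\begin{align*}
\sum_{l=1}^d c(x_1,\dots,tx_l,\dots,x_d;y_0,\dots,y_d)=n(\tr t)\,c(x_1,\dots,x_d;y_0,\dots,y_d).
\end{align*}
Applying this at each point of $G$ gives $ZJ\subset J$.

$(1)\Rightarrow(2)$. Let $E$ be minimal. Then $\ev_1(E)=X$, so $JE\neq0$. Hence $JE=E$, and $E$ is $Z$-stable.
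Let $I$ be a non-zero $G$-stable ideal of $Z$. Some element of $I$ is non-zero at $1$, so $IE=E$.
Take a basis $s_1,\dots,s_m$ of a non-zero finite dimensional $G$-submodule of $E$.
Then $E=\sum_j\tR s_j$, and hence $s_i=\sum_jT_{ij}s_j$ with $T_{ij}\in I\tR$.
Regard $T=(T_{ij})$ as an element of $\sO\otimes\End(X^{\oplus m})$.
For each $h$, the operator $T(h)$ fixes the non-zero vector $(s_i(h))_i$. Thus $\det(1-T)=0$ in $\sO$.
On the other hand $\tr T^l\in I$ for all $l\geq1$, so Newton's identities give $\det(1-T)\in1+I$.
Hence $I=Z$, and Lemma \ref{lem:orbit} gives (2).

$(2)\Rightarrow(3)$. By Lemma \ref{lem:orbit}, $H$ is reductive and $Z=\sO^H$.
The group $H$ acts on $\End X=R/\ker\rho$, and $J\subset\tR\subset\Ind\End X$.
Lemma \ref{lem:imp} gives $J=\tR=\Ind\End X$, which proves the last assertion.
In particular, every $R$-submodule of $\sO\otimes X$ is $\sO^H$-stable.
Identify $\sO\otimes X$ with $\Ind(\C[H]\otimes X)$ by sending $s$ to $h\mapsto(\eta\mapsto s(h\eta))$.
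By Lemma \ref{lem:imp}, restriction of functions to $H$ identifies the lattice of $G$-stable $R$-submodules of $\sO\otimes X$ with the lattice of $H$-stable $R$-submodules of $\C[H]\otimes X$.
On the latter space $R$ acts through $\End X$, so it is a union of finite dimensional $H$-stable $R$-submodules.
These are completely reducible, because an $\End X$-linear projection can be averaged over $H$.
This proves (3). The implication $(3)\Rightarrow(1)$ is trivial.
\end{proof}

\subsection{$(V,\C)$-modules}
For a vector space $M$, put $M\{x\}=\sum_{\alpha\in\C}x^\alpha M[[x]]$ and $M\{x,y\}=\sum_{\alpha,\beta\in\C}x^\alpha y^\beta M[[x,y]]$. In both cases only finite sums are allowed.

\begin{definition}\label{def:module}
A {\it weak $(V,\C)$-module} is a vector space $M$ with a linear map $V\otimes M\to M\{x\}$, $a\otimes u\mapsto Y_M(a,x)u=\sum_{n\in\C}a_nu\,x^{-n-1}$, such that $Y_M(\mathbf 1,x)=\id_M$ and the following holds.
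For $a,b\in V$ and $u\in M$, there are $k\in\Z_{\geq0}$ and $F\in M\{x,y\}$ with
\begin{align}
F(x,y)&=(x-y)^kY_M(a,x)Y_M(b,y)u=(x-y)^kY_M(b,y)Y_M(a,x)u,\label{eq:loc}\\
F(y+z,y)&=z^kY_M(Y(a,z)b,y)u,\label{eq:ass}
\end{align}
where powers of $y+z$ are expanded in non-negative powers of $z$.
For semisimple $g\in G$, we call $M$ a {\it $g$-twisted weak $V$-module} if in addition
\begin{align}\label{eq:tw}
(ga)_n=e^{-2\pi\sqrt{-1}\,n}a_n\quad\text{on $M$, for all }a\in V\text{ and }n\in\C.
\end{align}
\end{definition}

With exponents in $(1/T)\Z$, this is the definition of a weak $(V,T)$-module in \cite{T1,T2} with denominators cleared.
Our twisted modules are the usual ones; see \cite[Lemma 2.4]{T1} for $g$ of finite order and \cite{Ba} in general.
From now on, a {\it $V$-module} means a weak $(V,\C)$-module, and likewise for subalgebras of $V$.
Submodules, quotients and direct sums of $V$-modules are $V$-modules.
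Taking $b=\mathbf 1$ in \eqref{eq:ass} gives $Y_M(Da,x)=\frac{d}{dx}Y_M(a,x)$.

Following \cite{T2}, let $B$ be the tensor algebra of $\bigoplus_{n\in\C}V\otimes\zeta^n$. It acts on every $V$-module, with $a\otimes\zeta^n$ acting as $a_n$, and $G$ acts rationally on $B$.
The next lemma extends \cite[Lemma 2.7]{T2}.

\begin{lemma}\label{lem:assoc}
Let $M$ be a $V$-module. For $a,b\in V$, $u\in M$ and $m,n\in\C$,
\begin{align*}
a_mb_nu\in\Span_{\C}\{(a_ib)_{m+n-i}u\mid i\in\Z\}.
\end{align*}
Consequently $Bu=\Span_{\C}\{a_nu\mid a\in V,\ n\in\C\}$.
\end{lemma}
\begin{proof}
Take $k$ and $F$ as in Definition \ref{def:module}, and put $d=k-m-n-2$.
The part of $F$ of total degree $d$ is a finite sum $\sum_{p=1}^qc_px^{\alpha_p}y^{d-\alpha_p}$ with distinct $\alpha_p$.
Multiply \eqref{eq:loc} by $(x-y)^{-k}$, expanded in non-negative powers of $y$. This shows that $a_mb_nu$ is a linear combination of the $c_p$.
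The coefficient of $z^ly^{d-l}$ in \eqref{eq:ass} gives
\begin{align*}
\sum_{p=1}^q\binom{\alpha_p}{l}c_p=(a_ib)_{m+n-i}u,\qquad i=k-l-1 .
\end{align*}
The matrix $\big(\binom{\alpha_p}{l}\big)_{1\leq p\leq q,\,0\leq l<q}$ is invertible by Vandermonde's formula, so we can solve for the $c_p$.
\end{proof}

In particular, irreducible modules have countable dimension, and Schur's lemma applies to them.
The following argument is that of \cite[Lemma 3.4]{DRY1} and \cite[Section 4]{DRY2}.

\begin{lemma}\label{lem:inj}
For every $V$-module $M$, the map $V\otimes M\to M\{x\}$ is injective.
\end{lemma}
\begin{proof}
Suppose that $\sum_{i=1}^qY_M(a^i,x)u^i=0$ with $a^1,\dots,a^q$ linearly independent.
The space of $(c^i)\in V^{\oplus q}$ with $\sum_iY_M(c^i,x)u^i=0$ is stable under $D$. By \eqref{eq:loc} and \eqref{eq:ass} with a common $k$, it is also stable under all $b_n$ with $b\in V$, $n\in\Z$.
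By Schur's lemma and the density theorem, it equals $V^{\oplus q}$.
Taking $c^j=\delta_{ij}\mathbf 1$ gives $u^i=0$.
\end{proof}

\subsection{Equivariant modules}
A {\it $(V,G)$-module} is a $V$-module $K$ with a rational action of $G$ such that $\sigma a_n\sigma^{-1}=(\sigma a)_n$ for $\sigma\in G$.
Its space of invariants $K^G$ is a $V^G$-module.

\begin{lemma}\label{lem:inv}
Let $K$ and $K'$ be $(V,G)$-modules.
\begin{enumerate}
\item If $K\neq0$, then $K^G\neq0$.
\item The map $E\mapsto E^G$ is a bijection from the $(V,G)$-submodules of $K$ to the $V^G$-submodules of $K^G$. Its inverse is $L\mapsto BL$.
\item Restriction gives an isomorphism $\Hom_{V,G}(K,K')\cong\Hom_{V^G}(K^G,K'^G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\Sigma$ be the set of irreducible $G$-modules which occur in $V$.
By Lemma \ref{lem:inj}, an irreducible submodule of $V\otimes V$ is mapped non-trivially to $V$ by some coefficient of $Y$.
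Thus $\Sigma$ is closed under taking constituents of tensor products (cf.\ \cite[Corollary 5.2]{DRY1}).
Let $U\subset V$ be an irreducible $G$-submodule.
By Lemma \ref{lem:assoc}, the vectors $a_nD^ju$ with $a\in V$ and $u\in U$ span an ideal, which must be $V$.
Hence $V$ is a quotient of a direct sum of copies of $V\otimes U$.
Since $\mathbf 1\in V^G$, we get $(V\otimes U)^G\neq0$, that is, $U^*\in\Sigma$.
As $V$ contains a faithful finite dimensional $G$-module, $\Sigma$ contains every irreducible rational $G$-module.
Therefore $(V\otimes K)^G\neq0$, and Lemma \ref{lem:inj} gives $K^G\neq0$.

(2) By Lemma \ref{lem:assoc}, $BL$ is spanned by the vectors $a_nu$ with $a\in V$ and $u\in L$.
Applying the Reynolds operator gives $(BL)^G=L$.
The quotient $E/BE^G$ has no invariants, so it is zero by (1).

(3) Injectivity follows from $K=BK^G$.
The graph of a $V^G$-homomorphism $K^G\to K'^G$ equals $E^G$ for a $(V,G)$-submodule $E$ of $K\oplus K'$.
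The projection $E\to K$ is bijective on invariants, and hence bijective by (1).
So $E$ is the graph of the required extension.
\end{proof}

For a $V$-module $M$, put $\tM=\sO\otimes M$ and define
\begin{align}\label{eq:family}
(a_ns)(h)=(h^{-1}a)_n\,s(h)\qquad(a\in V,\ s\in\tM,\ h\in G).
\end{align}
Since $h^{-1}a$ is a finite sum $\sum_if_i(h)a^i$ with $f_i\in\sO$, the axioms for $M$ imply those for $\tM$.
Thus $\tM$ is a $(V,G)$-module, the action of $V$ commutes with that of $\sO$, and $\ev_h:\tM\to M\cdot h^{-1}$ is a $V$-homomorphism.
The invariants are the constant functions, so $\tM^G=M$ as a $V^G$-module.
For a $(V,G)$-module $N$, composition with $\ev_1$ gives
\begin{align}\label{eq:frob}
\Hom_{V,G}(N,\tM)\cong\Hom_V(N,M).
\end{align}
The inverse sends $\varphi$ to the map $v\mapsto(h\mapsto\varphi(h^{-1}v))$.

\begin{lemma}\label{lem:control}
Let $M$ be a $V$-module and $H$ a reductive subgroup of $G$. The following are equivalent.
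\begin{enumerate}
\item For all $k$, every $V^G$-submodule of $M^{\oplus k}$ is a $V^H$-submodule.
\item For all $k$, every $(V,G)$-submodule of $\tM^{\oplus k}$ is $\sO^H$-stable.
\item For all $k$, every $V$-submodule of $\tM^{\oplus k}$ is $\sO^H$-stable.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L$ be a $V^G$-submodule of $M^{\oplus k}$ and put $E=BL\subset\tM^{\oplus k}$.
The $(V,G)$-module $\sO^HE$ is the sum of the images of the maps
\begin{align*}
\sO^H\otimes V\to\tM^{\oplus k},\qquad f\otimes a\mapsto f\,a_nu\qquad(u\in L,\ n\in\C).
\end{align*}
These maps are equivariant for the diagonal action of $G$ on $\sO^H\otimes V$.
The invariants of this action are the functions $h\mapsto ha$ with $a\in V^H$.
By \eqref{eq:family}, such a function is sent to the constant function whose value is the vector $a_nu\in M^{\oplus k}$.
Hence $(\sO^HE)^G$ is the $V^H$-submodule generated by $L$.
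Lemma \ref{lem:inv} (2) now shows that (1) and (2) are equivalent.

Assume (2). Let $s=\sum_{j=1}^qf_j\otimes u_j\in\sO\otimes M^{\oplus k}$ and $f\in\sO^H$.
The constant function $u=(u_1,\dots,u_q)$ generates a $G$-stable submodule of $\tM^{\oplus kq}$, so $fu=bu$ for some $b\in B$.
Since $b$ commutes with $\sO$, we get $fs=bs$. This proves (3). Clearly (3) implies (2).
\end{proof}

When these conditions hold, we say that $H$ {\it controls} $M$.

\section{The group $\widehat G_M$ and proofs of the theorems}\label{sec:proof}
\subsection{The group $\widehat G_M$ and its modules}
Let $M$ be an irreducible $V$-module.
For a subgroup $H$ of $G_M$, we denote by $\widehat H$ its inverse image in $\widehat G_M$.

\begin{lemma}\label{lem:rational}
\begin{enumerate}
\item If $G_M$ has countable index in $G$, then it contains the identity component $G^\circ$.
\item If $H\subset G_M$ is a closed subgroup of $G$, then $\widehat H$ is a linear algebraic group acting rationally on $M$, and $\widehat H/\C^\times\cong H$.
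\end{enumerate}
\end{lemma}
\begin{proof}
Fix $0\neq u\in M$, and let $I\subset B$ be its annihilator.
For $\sigma\in G$ and $0\neq v\in M$, there is $(\sigma,\phi)\in\widehat G_M$ with $\phi(u)=v$ if and only if $(\sigma I)v=0$; the map is $\phi(bu)=(\sigma b)v$.
Write $M$ as the union of finite dimensional subspaces $E_1\subset E_2\subset\cdots$.
The condition $(\sigma I)v=0$ defines a closed subset of $G\times\mathbb P(E_j)$. Its projection $G_j$ to $G$ is closed, and $G_M=\bigcup_jG_j$.
Recall that an irreducible complex variety is not a countable union of proper closed subsets.

(1) Countably many translates $\tau G_j$ cover $G^\circ$, so one of them contains $G^\circ$.
The coset $\tau G_M$ then contains $1$, and hence equals $G_M$.

(2) For the same reason, $H\subset G_j$ for some $j$.
Since $\sigma$ determines $\phi$ up to a scalar, the span $E$ of $\widehat Hu$ is contained in $E_j$.
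Restriction to $E$ identifies $\widehat H$ with the stabilizer in $H\times GL(E)$ of the kernel of the surjection $B\otimes E\to M$.
This stabilizer is closed, and $M$ is a quotient of the rational module $B\otimes E$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $H\subset G_M$ be a reductive subgroup of $G$.
\begin{enumerate}
\item The duality holds for $(H,M)$.
\item For $\sigma\in G$, the quotient $\C[\sigma H]\otimes M$ of the $V$-module $\tM$ is a direct sum of copies of $M\cdot\sigma^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $W_\lambda$ and $M_\lambda$ be as in \eqref{eq:dec} for the group $\widehat H$.
The subgroup $\C^\times$ acts trivially on $K_\lambda=W_\lambda^*\otimes M$, so $K_\lambda$ is a $(V,H)$-module with $K_\lambda^H=M_\lambda$.
By Schur's lemma, its $V$-submodules are the spaces $U\otimes M$ with $U\subset W_\lambda^*$, and $\Hom_V(K_\lambda,K_\mu)=\Hom_\C(W_\lambda^*,W_\mu^*)$.
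Hence the $K_\lambda$ are irreducible and pairwise non-isomorphic $(V,H)$-modules.
Now apply Lemma \ref{lem:inv} to $H$.

(2) Send $s$ to the function $(\eta,\phi)\mapsto\phi(s(\sigma\eta))$ on $\widehat H$.
This is an injective $V$-homomorphism into $\C[\widehat H]\otimes(M\cdot\sigma^{-1})$, where $V$ acts on the second factor only.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The implication $(1)\Rightarrow(2)$ is clear.

\medskip
$(3)\Rightarrow(1)$.
Decompose $M$ under $\widehat H$.
By Lemma \ref{lem:stable}, the multiplicity spaces are non-zero, irreducible and pairwise non-isomorphic over $V^H$.
They embed in $M$, so they are irreducible over $V^G$.
The graph of a $V^G$-isomorphism between two of them is a $V^G$-submodule of $M^{\oplus2}$, and hence a $V^H$-submodule.
So they remain non-isomorphic over $V^G$.

It remains to show that $G_M=H$. Suppose that $(\sigma,\phi)\in\widehat G_M$ and $\sigma\notin H$.
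Then
\begin{align*}
E=\{s\in\tM\mid s(1)=\phi(s(\sigma))\}
\end{align*}
is a $V$-submodule which contains some $s$ with $s(1)\neq0$.
Since $G/H$ is affine, there is $f\in\sO^H$ with $f(1)=1$ and $f(\sigma)=0$.
Then $fs\notin E$, contrary to Lemma \ref{lem:control}.

\medskip
$(2)\Rightarrow(3)$.
By Lemma \ref{lem:inv}, $\tM$ is a completely reducible $(V,G)$-module.
Choose an irreducible $(V,G)$-submodule $N$ such that $N^G$ has finite multiplicity in $M$, and put
\begin{align*}
W=\Hom_V(N,M),\qquad R=\End_V(N).
\end{align*}
By \eqref{eq:frob} and Lemma \ref{lem:inv}, $W\cong\Hom_{V^G}(N^G,M)$ is non-zero and finite dimensional. It is a right $R$-module.
The group $G$ acts on $R$ by conjugation.
This action is rational, because evaluation at a non-zero vector of $N^G$ embeds $R$ equivariantly in $N$.

{\it Step 1. For a rational $G$-module $U$, the $(V,G)$-module $U\otimes N$ is completely reducible. So is $\widetilde N$, and as a $V$-module $\widetilde N$ is a direct sum of copies of $N$.}

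Here $V$ acts on the second factor of $U\otimes N$, and $G$ acts diagonally. We may assume that $\dim U<\infty$.
The map $u\otimes s\mapsto(h\mapsto h^{-1}u\otimes s(h))$ is an isomorphism $U\otimes\tM\cong\tM^{\oplus\dim U}$, which proves the first claim.
The map $s\mapsto(h\mapsto h\,s(h))$ identifies $\widetilde N$ with $U\otimes N$ for $U=\sO$, which proves the rest.

{\it Step 2. If $\pi,\varphi:N\to K$ are $V$-homomorphisms and $\pi$ is surjective, then $\varphi=\pi\circ r$ for some $r\in R$.}

By Step 1, the surjection $\widetilde N\to\widetilde K$ induced by $\pi$ splits.
Hence the map $\Hom_{V,G}(N,\widetilde N)\to\Hom_{V,G}(N,\widetilde K)$ is surjective, and \eqref{eq:frob} gives the claim.
In particular, $W$ is an irreducible right $R$-module, since each of its non-zero elements is surjective.

{\it Step 3. The only $G$-stable right ideals of $R$ are $0$ and $R$.}

Let $U$ be a non-zero finite dimensional $G$-submodule of $R$, with basis $r_1,\dots,r_q$.
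The evaluation map $U\otimes N\to N$ is a non-zero $(V,G)$-homomorphism, so it is surjective, and it splits by Step 1.
A splitting has the form $v\mapsto\sum_ir_i\otimes r_i'(v)$ with $r_i'\in R$. Thus $1=\sum_ir_ir_i'\in UR$.

{\it Step 4. Construction of $H$.}

We apply Lemma \ref{lem:trace} to the representation $\rho$ of $R^{\mathrm{op}}$ on $W$.
For $0\neq w\in W$, the image of the map $R\to\sO\otimes W$, $r\mapsto\tilde r(1\otimes w)$, is minimal by Step 3.
Hence the stabilizer $H$ of $\ker\rho$ is reductive, and for each $f\in\sO^H$ there is $r_f\in R$ with
\begin{align}\label{eq:rf}
w\circ h^{-1}\circ r_f\circ h=f(h)\,w\qquad\text{for all }w\in W,\ h\in G.
\end{align}

{\it Step 5. $H$ controls $M$.}

Let $\varphi:N\to\tM$ be a $V$-homomorphism.
Then $\ev_h\circ\varphi\circ h\in W$, and \eqref{eq:rf} gives $\ev_h\circ\varphi\circ r_f=f(h)\ev_h\circ\varphi$ for all $h$.
Thus $\varphi\circ r_f=f\varphi$.
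It follows that the image of every $V$-homomorphism $N\to\tM^{\oplus k}$ is $\sO^H$-stable.
A $(V,G)$-submodule of $\tM^{\oplus k}$ is a direct summand, and hence a quotient of $\widetilde N^{\oplus k}$.
By Step 1 it is a sum of such images. So Lemma \ref{lem:control} (2) holds.

{\it Step 6. $H\subset G_M$.}

Let $\eta\in H$, and let $w_1,\dots,w_n$ be a basis of $W$.
The map $w'=w_1\circ\eta$ is a non-zero $V$-homomorphism $N\to M\cdot\eta$.
Suppose that $M\cdot\eta\not\cong M$.
Then $(w_1,\dots,w_n,w'):N\to M^{\oplus n}\oplus M\cdot\eta$ is surjective by Schur's lemma.
Step 2, applied to $\varphi=(0,\dots,0,w')$, gives $r\in\ker\rho$ with $w'\circ r=w'$.
Then $w_1\circ(\eta\circ r\circ\eta^{-1})=w_1\neq0$, although $\eta$ stabilizes $\ker\rho$.
This contradiction completes the proof of (3).

\medskip
Finally, assume (1)--(3), and let $M'$ be an irreducible $V$-module containing a copy of some $M_\lambda$.
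Then $\Hom_{V^G}(M,M')\neq0$.
By Lemma \ref{lem:inv} (3) and \eqref{eq:frob}, there is a surjective $V$-homomorphism $\tM\to M'$.
Its kernel is $\sO^H$-stable by Lemma \ref{lem:control}, so $\sO^H$ acts on $M'$ by $V$-endomorphisms.
By Schur's lemma it acts through evaluation at a point $\sigma H$ of $G/H$.
The fibers of $G\to G/H$ are reduced, so $M'$ is a quotient of $\C[\sigma H]\otimes M$.
Lemma \ref{lem:stable} (2) gives $M'\cong M\cdot\sigma^{-1}$. \qed

\subsection{Proofs of Theorem \ref{thm:twisted} and Corollary \ref{cor:set}}
(1) Put $C=C_G(g)$. Choose a faithful finite dimensional $G$-submodule $U\subset V$ with basis $a^1,\dots,a^q$, and define $f_{ij}\in\sO^C$ by
\begin{align*}
hgh^{-1}a^j=\sum_if_{ij}(h)a^i .
\end{align*}
The conjugacy class of the semisimple element $g$ is closed in $G$ \cite[Theorem 9.2]{Bo}. It is also closed in $\End U$, because the determinant is constant on it.
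Hence $G/C$ is affine, $C$ is reductive, and the $f_{ij}$ generate $\sO^C$.

Let $M$ be $g$-twisted, $E$ a $V$-submodule of $\tM^{\oplus k}$, and $s\in E$.
By \eqref{eq:family} and \eqref{eq:tw},
\begin{align*}
\sum_i\big(a^i_n(f_{ij}s)\big)(h)=(gh^{-1}a^j)_n\,s(h)=e^{-2\pi\sqrt{-1}\,n}(a^j_ns)(h).
\end{align*}
Thus all coefficients of $\sum_iY(a^i,x)f_{ij}s$ lie in $E$.
Lemma \ref{lem:inj}, applied to $\tM^{\oplus k}/E$, gives $f_{ij}s\in E$.
So $C$ controls $M$, which proves (1).

(2) Suppose that the $G$-orbit of $M$ is countable.
By Lemma \ref{lem:rational} (1), $H=G_M$ is a reductive subgroup of finite index.
By Lemma \ref{lem:stable} (2), $\tM=\bigoplus_{\sigma H}\C[\sigma H]\otimes M$ is the isotypic decomposition of a completely reducible $V$-module.
Every submodule of $\tM^{\oplus k}$ is therefore stable under the characteristic functions of the cosets, and these span $\sO^H$.
So condition (3) of Theorem \ref{thm:main} holds.

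Now suppose that $M$ is $g$-twisted and its $C$-orbit is countable.
The preceding argument, applied to $C$, shows that $H=C\cap G_M$ is reductive and that $V^C$ and $V^H$ have the same submodules in $M^{\oplus k}$.
By (1), so do $V^G$ and $V^H$. Theorem \ref{thm:main} applies again. \qed

\medskip
In Corollary \ref{cor:set}, the duality holds for every member of $\sS$ by Theorem \ref{thm:twisted} (2), since the $C_G(g)$-conjugates of a $g$-twisted module are $g$-twisted.
Conjugate modules are isomorphic over $V^G$, which gives the decomposition.
The last assertion of Theorem \ref{thm:main} shows that different orbits have no common constituent. \qed

\subsection{Proof of Theorem \ref{thm:closed}}
Let $V$ and $\omega$ be as in the theorem, and let $M$ be an irreducible $g$-twisted module.
For the moment, $X$ is any non-zero eigenspace of $L(0)$ in $M$.
The commutator formula gives $[L(0),a_n]=(\wt a-n-1)a_n$, so $L(0)$ is semisimple on $M$.
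Grade $B$ by $\deg(a\otimes\zeta^n)=\wt a-n-1$.
Then $X$ is irreducible over the degree zero subalgebra $B_0$.
Since $G$ fixes $\omega$, the operator $\omega_1$ acts on $\tM$ as $\id\otimes L(0)$, and $\tX=\sO\otimes X$ is one of its eigenspaces.
We use the word ``minimal'' as in Lemma \ref{lem:trace}, with $R=B_0$.

\begin{lemma}\label{lem:graded}
If $M$ has an irreducible $V^G$-submodule, then $\tX$ has a minimal subspace.
If $\tX$ is a sum of minimal subspaces, then $M$ is completely reducible over $V^G$.
\end{lemma}
\begin{proof}
A non-zero $(V,G)$-submodule $E$ of $\tM$ is graded and satisfies $\ev_1(E)=M$. Hence $E\cap\tX\neq0$.
For a $G$-stable $B_0$-submodule $S$ of $\tX$, we have $BS\cap\tX=S$.
These two facts show that $E\cap\tX$ is minimal if $E$ is irreducible, and that $BS$ is an irreducible $(V,G)$-module if $S$ is minimal.
Moreover $B\tX=\tM$, by Lemma \ref{lem:imp} for the trivial subgroup.
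Both claims now follow from Lemma \ref{lem:inv}.
\end{proof}

Now assume that $X$ has a finite basis $u_1,\dots,u_n$.
Put $o(a)=a\otimes\zeta^{\wt a-1}\in B_0$ for homogeneous $a$, and extend $o$ linearly.
Let $b\in B_0$.
Apply Lemma \ref{lem:assoc} to the constant function $u=(u_1,\dots,u_n)\in\tM^{\oplus n}$ and compare eigenvalues of $\omega_1$.
This gives $a\in V$ with $bu=o(a)u$.
Hence $\tr_X(h^{-1}b)=\chi(h^{-1}a)$ for all $h\in G$.
So $\chi\in V^*$ and the character of the $B_0$-module $X$ define the same subalgebra $Z_\chi$ of $\sO$.
By Lemma \ref{lem:orbit}, one of them has a closed orbit if and only if the other does.

The implication $(1)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(3)$ follows from Lemmas \ref{lem:graded} and \ref{lem:trace}.
Assume (3). The same two lemmas show that $M$ is completely reducible over $V^G$.
Since $\omega\in V^G$, a constituent which meets $X$ has multiplicity at most $\dim X$.
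Theorem \ref{thm:main} gives (1). \qed

\subsection{Examples}
\begin{example}
Let $V$ be the simple affine vertex algebra of a simple Lie algebra at a non-zero level, and let $G$ be the adjoint group.
Let $g\in G$ have a maximal torus $T$ as its centralizer.
Let $M$ be an irreducible $g$-twisted weak module on which the zero modes of $\mathrm{Lie}\,T$ act semisimply.
The exponentials of these modes show that $T\subset G_M$, so Theorem \ref{thm:twisted} applies and $G_M=T$.
Hence the weight spaces of $M$ for $\mathrm{Lie}\,T$ are irreducible and pairwise non-isomorphic weak $V^G$-modules.
No condition on $L(0)$ is needed.
\end{example}

\begin{example}\label{ex:heis}
Let $V=M(1)$ be the Heisenberg vertex operator algebra of rank $d\geq2$ and $G=O_d(\C)$. Let $M$ be the Fock module of highest weight $\mu\in\C^d$ and $X$ its top level.
Then $\chi(h^{-1}a)$ is a polynomial in $h\mu$, and all linear functions of $h\mu$ occur.
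So $Z_\chi$ is the coordinate ring of the closure of $G\mu$.
By Theorem \ref{thm:closed}, the duality holds if and only if $\mu=0$ or $(\mu,\mu)\neq0$. In the latter case $G_M=O_{d-1}(\C)$.
If $\mu\neq0$ is isotropic, then $M$ has no irreducible $V^G$-submodule. This happens even for $d=2$, where $G_M$ is trivial.
\end{example}

\begin{example}\label{ex:verma}
Let $V$ be the universal affine vertex algebra of $\mathfrak{sl}_2$ at a level $\kappa\notin\Q$, which is simple. Let $G=PSL_2(\C)$, with maximal torus $T$.
Let $M$ be the irreducible module whose top level $X$ is a Verma module for $\mathfrak{sl}_2$ of highest weight $\mu\notin\Z$.
Then $G_M$ is a Borel subgroup, so the duality fails.
We show that $M$ is nevertheless completely reducible over $V^G$.

The algebra $B_0$ acts on $\tX$ through $A=U(\mathfrak{sl}_2)/\mathrm{Ann}\,X$.
By Lemma \ref{lem:graded}, it suffices to show that rational $G$-equivariant $A$-modules are completely reducible.
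Each of them is a quotient of a direct sum of modules $P_U=A\otimes U$, with $U$ a finite dimensional $G$-module.
The algebra $\End_{A,G}(P_U)$ is anti-isomorphic to $(A\otimes\End U^*)^G$, which embeds in $\End_{\mathfrak{sl}_2}(X\otimes U^*)$.
It has dimension $\dim(\End U^*)^T$, since $A$ contains every irreducible $G$-module exactly once.
On the other hand, $X\otimes U^*$ is the direct sum of the irreducible Verma modules of highest weights $\mu+\nu$, where $\nu$ runs over the weights of $U^*$ with multiplicity.
So $\End_{\mathfrak{sl}_2}(X\otimes U^*)\cong(\End U^*)^T$. The embedding is therefore onto, and $\End_{A,G}(P_U)$ is semisimple.

Applying this to $U\oplus U'$ shows that every morphism $\varphi:P_{U'}\to P_U$ satisfies $\varphi\psi\varphi=\varphi$ for some morphism $\psi$.
Thus every finitely generated equivariant submodule of $P_U$ is a direct summand.
As $\End_{A,G}(P_U)$ is finite dimensional, $P_U$ is completely reducible, as required.
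By Theorem \ref{thm:main}, every irreducible $V^G$-constituent of $M$ has infinite multiplicity.
\end{example}

\end{document}
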